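\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Os}{\mathcal{O}^{\star T}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that the chiral operad governs vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov, De Sole, Heluani and Kac identified non-unital vertex algebra structures
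with the odd symmetric binary operations $X$ of the chiral operad that satisfy $X\Box X=0$.
We give a short proof of their theorem.
The value of $X\Box X$ on the function $(z_2-z_0)^{-1}(z_2-z_1)^{-1}$ is, up to a sign,
the left-hand side of the Jacobi identity for the integral of $\la$-bracket.
By partial fractions, this one value determines $X\Box X$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

A Lie superalgebra bracket on a vector superspace $V$ can be encoded by an odd symmetric map
$X\colon\Pi V\otimes\Pi V\to\Pi V$, where $\Pi$ reverses the parity.
The Jacobi identity then becomes the quadratic equation
\begin{equation}\label{eq:mc}
X\Box X=0\,,
\end{equation}
in which $X\Box X$ is a symmetrization of the composition $X\circ_1X$; cf.\ \cite{NR67}.
This equation makes sense in any linear operad $\mathcal P$.
There $X$ is an odd element of $W_1=\mathcal P(2)^{S_2}$,
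the degree $1$ part of a $\Z$-graded Lie superalgebra $W(\mathcal P)$,
and every solution gives a cohomology complex $(W(\mathcal P),\ad X)$;
see \cite{Tam02,BDSHK19}.

Bakalov, De Sole, Heluani and Kac \cite{BDSHK19} attached to an $\F[\dd]$-module
an algebraic version $P^\ch$ of the chiral operad of Beilinson and Drinfeld \cite{BD04}.
Its operations take as arguments some vectors and a rational function of the differences
$z_{ij}=z_i-z_j$.
Their vertex algebra cohomology rests on \cite[Thm.\ 6.12]{BDSHK19}, which says that,
for $\mathcal P=P^\ch(\Pi V)$, the solutions of \eqref{eq:mc}
are in bijection with the non-unital vertex algebra structures on $V$.
Here a vertex algebra is given, as in \cite{DSK06}, by the integral of its $\la$-bracket,
subject to sesquilinearity, skewsymmetry and a Jacobi identity $J_{\la,\mu}(u,v,w)=0$.

The proof in \cite{BDSHK19} has three steps.
An argument of Etingof, using the Bernstein--Sato polynomial of the Vandermonde determinant
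\cite{BW15}, shows that it is enough to test \eqref{eq:mc} on the function
$\omega=(z_{10}z_{20}z_{21})^{-1}$.
The three summands of $X\Box X$ are then evaluated on $\omega$ as weighted iterated integrals.
Finally, their sum is compared with $J$ by way of a second form of the Jacobi identity.
Nishinaka and Yanagida \cite{NY22} follow the outline of \cite{BDSHK19} for SUSY vertex algebras,
and the recent computations of Dudin and Kolesnikov \cite{DK26} also start from $\omega$.
Another approach is to evaluate the chiral Jacobi identity on all monomials in the $z_{ij}^{\pm1}$.
This gives the Borcherds identities; see \cite{HL96} and \cite[Sec.\ 4.4]{MS24}.
To reach the theorem that way, one must still show that they are equivalent to $J=0$,
which is a separate result (see \cite{BK03,DSK06} for the unital case).

In the present paper we test \eqref{eq:mc} on a function with only two poles. We show that
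\begin{equation}\label{eq:key-intro}
(X\Box X)_{\la,\mu,-\la-\mu-\dd}\Big(u,v,w;\frac1{z_{20}z_{21}}\Big)
=-(-1)^{p(v)}J_{\la,\mu}(u,v,w)
\end{equation}
(Lemma \ref{lem:key}).
No integral has to be transformed:
the four terms of $J$ are four cases of one substitution formula.
The function in \eqref{eq:key-intro} does not generate all rational functions
under differential operators.
However, $X\Box X$ is symmetric, and for a symmetric operation this function suffices,
by partial fractions (Lemma \ref{lem:gen}).
The theorem follows at once (Theorem \ref{thm:main}).
We take only definitions from the literature.
In particular, we prove the facts about binary operations and their composition
that are needed for the statement to make sense.

The tools are not new.
Partial fractions and functions indexed by trees are used to study the filtration of $P^\ch$
in \cite[Lem.\ 8.2, 8.3]{BDSHK19} and in \cite{BDSHK20}.
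Symmetry is used to cut down the number of cases for Poisson vertex algebras
in \cite[Thm.\ 10.7]{BDSHK19}.
In the language of modes, the same two devices appear as the recursion among
the Borcherds identities \cite{MN99} and the $S_3$-symmetry of the Jacobi identity \cite{FHL93}.
Our contribution is the identity \eqref{eq:key-intro}
and the observation that, together with these devices, it proves the whole theorem.

We work over a field $\F$ of characteristic $0$.
The letter $V$ denotes an arbitrary vector superspace, with parity $p$ and an even endomorphism $\dd$.
The parity of $\Pi V$ is $\bar p=1-p$.

\section{Preliminaries on vertex algebras and the chiral operad}\label{sec:2}

\subsection{Vertex algebras}\label{sec:2.1}

An \emph{integral of $\la$-bracket} on $V$ is a parity preserving linear map
$V\otimes V\to V[\la]$, which we write as
$$
I_\la(u,v)=\int^\la\! d\sigma\,[u_\sigma v]={:}uv{:}+\int_0^\la\! d\sigma\,[u_\sigma v]\,.
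$$
In an expression such as $I_{-\la-\dd}(u,v)$, the operator $\dd$ acts on the coefficients
of the polynomial $I_\la(u,v)$.
All maps are extended linearly to polynomial arguments.

\begin{definition}[{\cite{DSK06}, \cite[Def.\ 6.1]{BDSHK19}}]\label{def:va}
A \emph{non-unital vertex algebra} structure on $V$ is an integral of $\la$-bracket such that,
for all $u,v,w\in V$:
\begin{enumerate}
\item[(ii)]
$\dd I_\la(u,v)=I_\la(\dd u,v)+I_\la(u,\dd v)$ and
$\dd_\la I_\la(\dd u,v)=-\la\,\dd_\la I_\la(u,v)$;
\item[(iii)]
$I_\la(u,v)=(-1)^{p(u)p(v)}I_{-\la-\dd}(v,u)$;
\item[(iv)]
$J_{\la,\mu}(u,v,w)=0$, where
\begin{equation}\label{eq:J}
\begin{split}
J_{\la,\mu}(u,v,w)
={}&I_\la\big(u,I_\mu(v,w)\big)-(-1)^{p(u)p(v)}I_\mu\big(v,I_\la(u,w)\big)\\
&-I_{\la+\mu}\big(I_\la(u,v)-I_{-\mu-\dd}(u,v),\,w\big)\,.
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

We keep the numbering of \cite{BDSHK19}, where (i) is the vacuum axiom.
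The axioms are stated there with formal integral signs,
and the formulas above are the meaning given to them in \cite[Sec.\ 6.1]{BDSHK19}.
Thus (ii) says that the $\la$-bracket is sesquilinear and that $\dd$ is a derivation of ${:}uv{:}$.
The last term of \eqref{eq:J} is the expression
$\int^{\la+\mu}d\tau\,[(\int_{-\mu-\dd}^{\la}d\sigma\,[u_\sigma v])_\tau w]$,
which is what $\int^\la d\sigma\int^\mu d\tau\,[[u_\sigma v]_{\sigma+\tau}w]$ stands for.

\subsection{Chiral operations}\label{sec:2.2}

We need the operad $P^\ch=P^\ch(\Pi V)$ of \cite[Sec.\ 6.3]{BDSHK19}
only in arities $k+1=2$ and $3$. Put
$$
\Os_{k+1}=\F[z_{ij}^{\pm1}]_{0\le i<j\le k}\,,\qquad
V_{k+1}=V[\la_0,\dots,\la_k]/\langle\dd+\la_0+\dots+\la_k\rangle\,,
$$
where the angle brackets denote the image.
The superspace $P^\ch(k+1)$ consists of the linear maps
$(\Pi V)^{\otimes(k+1)}\otimes\Os_{k+1}\to\Pi V_{k+1}$, written
$Z^{z_0,\dots,z_k}_{\la_0,\dots,\la_k}(v_0,\dots,v_k;h)$, such that
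\begin{align}
Z(v_0,\dots,v_k;\dd_{z_i}h)&=Z(v_0,\dots,(\dd+\la_i)v_i,\dots,v_k;h)\,,\label{eq:S1}\\
Z(v_0,\dots,v_k;z_{ij}h)&=(\dd_{\la_j}-\dd_{\la_i})Z(v_0,\dots,v_k;h)\,.\label{eq:S2}
\end{align}
Since $\sum_i\dd_{z_i}h=0$, the sum of the equations \eqref{eq:S1} is
\begin{equation}\label{eq:S0}
\dd Z(v_0,\dots,v_k;h)=\sum_{i=0}^kZ(v_0,\dots,\dd v_i,\dots,v_k;h)\,,
\end{equation}
and so \eqref{eq:S0} may replace any one of them.
The group $S_{k+1}$ acts by permuting the triples $(v_i,z_i,\la_i)$,
with the Koszul sign for the parity $\bar p$.
The space of invariants is denoted by $W^\ch_k(\Pi V)$.

Eliminating the last variable, we identify $V_2$ with $V[\la]$ and $V_3$ with $V[\la,\mu]$,
where $\la=\la_0$ and $\mu=\la_1$.
We use the coordinates $x=z_{10}$ and $y=z_{21}$.
An element of $P^\ch(2)$ is then a linear map $X_\la(u,v;f)\in V[\la]$, with $f\in\F[x^{\pm1}]$,
that satisfies \eqref{eq:S0} and
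\begin{equation}\label{eq:B}
X_\la(u,v;xf)=\dd_\la X_\la(u,v;f)\,,\qquad
X_\la((\dd+\la)u,v;f)=-X_\la(u,v;f')\,.
\end{equation}

\subsection{The $\Box$-product}\label{sec:2.3}

Let $X\in W_1^\ch(\Pi V)$, and set $C=X\circ_1X$.
To define $C$ on $h\in\Os_3$, write $h=fg$ with $f\in\F[x^{\pm1}]$ and $g\in\Os_3$
regular at $z_0=z_1$, and let
\begin{equation}\label{eq:circ}
C(u,v,w;h)
=X^{z_1,z_2}_{\la_0+\la_1,\la_2}
\Big(X^{z_0,z_1}_{\la_0-\dd_{z_0},\la_1-\dd_{z_1}}(u,v;f)_\to,\,w;\,g\big|_{z_0=z_1}\Big)\,.
\end{equation}
The arrow indicates that the derivatives act on $g$ before the substitution $z_0=z_1$.

\begin{lemma}\label{lem:circ}
Formula \eqref{eq:circ} defines an element of $P^\ch(3)$,
invariant under the exchange of the first two inputs.
For Laurent polynomials $f$ and $g$ in one variable,
\begin{equation}\label{eq:split}
C\big(u,v,w;f(x)g(y)\big)=X_{\la+\mu}\big(X_\la(u,v;f),w;g\big)\,.
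\end{equation}
\end{lemma}

\begin{proof}
The inner value in \eqref{eq:circ} is defined modulo $\langle\dd+\la_0+\la_1\rangle$.
This ambiguity is harmless: after the shift the operator becomes
$\dd+\la_0+\la_1-\dd_{z_0}-\dd_{z_1}$, which the outer $X$ kills
by \eqref{eq:S1} and the chain rule.
So we may use the representative $X_\la(u,v;f)$, which does not involve $\la_1$.
By Taylor's formula and \eqref{eq:B},
$$
X_{\la-\dd_{z_0}}(u,v;f)=\sum_{n\ge0}X_\la(u,v;x^nf)\,\frac{\dd_x^n}{n!}\,.
$$
Hence, if $h=\sum_nx^nh_n(y)$ is the Laurent expansion at $x=0$, then
$$
C(u,v,w;h)=\sum_nX_{\la+\mu}\big(X_\la(u,v;x^n),w;h_n\big)\,.
$$
The sum is finite, since $X_\la(u,v;x^n)=\dd_\la^nX_\la(u,v;1)=0$ for large $n$.
It does not depend on the factorization of $h$, and it gives \eqref{eq:split}.

By this expansion, it suffices to check \eqref{eq:S1} and \eqref{eq:S2} on \eqref{eq:split}.
The inner $X$ gives the relations for $z_{10}$ and $\dd_{z_0}$,
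the outer $X$ gives those for $z_{21}$ and $\dd_{z_2}$,
and \eqref{eq:S0} holds because it holds for both.
Finally, $X$ is symmetric and \eqref{eq:circ} treats the indices $0$ and $1$ alike,
so $C$ is symmetric in its first two inputs.
\end{proof}

Given homogeneous $v_0,v_1,v_2\in V$, we abbreviate $p_i=p(v_i)$, $\bar p_i=\bar p(v_i)$, and
$$
C_{ijk}(h)=C^{z_i,z_j,z_k}_{\la_i,\la_j,\la_k}(v_i,v_j,v_k;h)\,.
$$
The product $X\Box X$ is the sum of the translates of $C$ by the three $(2,1)$-shuffles:
\begin{equation}\label{eq:box}
(X\Box X)(v_0,v_1,v_2;h)
=C_{012}(h)+(-1)^{\bar p_1\bar p_2}C_{021}(h)+(-1)^{\bar p_0(\bar p_1+\bar p_2)}C_{120}(h)\,.
\end{equation}
As $C$ is symmetric in its first two inputs, $X\Box X=\frac12\sum_{\sigma\in S_3}C^\sigma$.
Therefore $X\Box X\in W_2^\ch(\Pi V)$.

\section{Vertex algebra structures}\label{sec:3}

\subsection{Binary operations}\label{sec:3.1}

To an odd element $X\in P^\ch(2)$ we attach the integral of $\la$-bracket
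\begin{equation}\label{eq:I}
I_\la(u,v)=(-1)^{p(u)}X_\la(u,v;x^{-1})\,.
\end{equation}
The following is \cite[Prop.\ 6.8]{BDSHK19}. We give a full proof.

\begin{proposition}\label{prop:binary}
Formula \eqref{eq:I} is a bijection from the odd elements of $W_1^\ch(\Pi V)$
to the integrals of $\la$-bracket satisfying {\rm(ii)} and {\rm(iii)}.
\end{proposition}

\begin{proof}
On $\Hom(V\otimes V,V[\la])$ consider the operators $D=\dd_\la$ and $L$, where
$(LA)(u,v)=A((\dd+\la)u,v)$.
They satisfy $DL-LD=1$ and preserve condition \eqref{eq:S0}.
Put $X_n=X(\,\cdot\,,\,\cdot\,;x^n)$. Then \eqref{eq:B} reads
\begin{equation}\label{eq:rec}
DX_n=X_{n+1}\,,\qquad LX_n=-nX_{n-1}\qquad(n\in\Z)\,.
\end{equation}
These relations force $LDX_{-1}=0$ and
\begin{equation}\label{eq:ext}
X_n=D^{n+1}X_{-1}\,,\qquad X_{-n-1}=\frac1{n!}L^nX_{-1}\qquad(n\ge0)\,.
\end{equation}
Conversely, if $LDX_{-1}=0$, then \eqref{eq:ext} solves \eqref{eq:rec}.
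Indeed, the relations that do not hold by construction are
\begin{align*}
DX_{-n-1}&=\tfrac1{n!}(L^nD+nL^{n-1})X_{-1}=X_{-n} &&(n\ge1)\,,\\
LX_n&=(D^nL-nD^{n-1})X_0=-nX_{n-1} &&(n\ge1)\,.
\end{align*}
So $X$ amounts to a map $X_{-1}$ satisfying \eqref{eq:S0} and $LDX_{-1}=0$.
These are the two conditions in (ii).
Moreover, $X$ is odd for $\bar p$ exactly when $I$ preserves $p$.

The transposition exchanges $\la$ with $-\la-\dd$ and $x$ with $-x$.
Hence the integral of $\la$-bracket attached to the transpose of $X$ is
$$
-(-1)^{p(u)+\bar p(u)\bar p(v)+p(v)}I_{-\la-\dd}(v,u)=(-1)^{p(u)p(v)}I_{-\la-\dd}(v,u)\,.
$$
Since $I$ determines $X$, the operation $X$ is symmetric if and only if (iii) holds.
\end{proof}

\subsection{Symmetric ternary operations}\label{sec:3.2}

Let
$$
\varphi=\frac1{z_{20}z_{21}}\,.
$$

\begin{lemma}\label{lem:gen}
If $Z\in W_2^\ch(\Pi V)$ satisfies $Z(u,v,w;\varphi)=0$ for all $u,v,w\in V$, then $Z=0$.
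\end{lemma}

\begin{proof}
Let $K$ be the space of all $h\in\Os_3$ such that $Z(u,v,w;h)=0$ for all $u,v,w$.
By \eqref{eq:S1}, \eqref{eq:S2} and the symmetry of $Z$, it is stable under the $\dd_{z_i}$,
under multiplication by the $z_{ij}$, and under permutations of the variables.
It contains
$$
\dd_{z_0}^m\dd_{z_1}^n\varphi=m!\,n!\,z_{20}^{-m-1}z_{21}^{-n-1}\qquad(m,n\ge0)\,,
$$
and therefore the ring $\F[z_{20}^{\pm1},z_{21}^{\pm1}]$.
Exchanging $z_0$ and $z_2$, we see that it also contains $\F[z_{20}^{\pm1},z_{10}^{\pm1}]$.
Since $z_{20}=z_{10}+z_{21}$, the monomial $z_{10}^{-a}z_{21}^{-b}z_{20}^{-c}$
lies in the first ring if $a\le0$, and in the second if $b\le0$.
If $a,b>0$, multiplication by $1=(z_{10}+z_{21})/z_{20}$ turns it into a sum
of two such monomials with smaller $a+b$.
By induction, $K=\Os_3$.
\end{proof}

\subsection{The Jacobi identity}\label{sec:3.3}

\begin{lemma}\label{lem:key}
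For every odd $X\in W_1^\ch(\Pi V)$ we have, in $V_3=V[\la,\mu]$,
$$
(X\Box X)(v_0,v_1,v_2;\varphi)=-(-1)^{p_1}J_{\la,\mu}(v_0,v_1,v_2)\,.
$$
\end{lemma}

\begin{proof}
Let $(i,j,k)$ be a permutation of $(0,1,2)$. By \eqref{eq:split} and \eqref{eq:I},
\begin{align}
C_{ijk}\Big(\frac1{z_{ji}z_{kj}}\Big)
&=(-1)^{p_j}\,I_{\la_i+\la_j}\big(I_{\la_i}(v_i,v_j),v_k\big)\label{eq:path1}\\
&=(-1)^{p_j+p_k(p_i+p_j)}\,I_{\la_k}\big(v_k,I_{\la_i}(v_i,v_j)\big)\,.\label{eq:path2}
\end{align}
The second line follows from (iii), because $\la_i+\la_j=-\la_k-\dd$ on $V_3$.
Now write $\varphi$ in three ways, one for each summand of \eqref{eq:box}:
$$
\varphi=\frac1{z_{10}z_{21}}+\frac1{z_{01}z_{20}}
=-\frac1{z_{20}z_{12}}
=-\frac1{z_{21}z_{02}}\,.
$$
For the first summand we apply \eqref{eq:path1} twice,
using $C_{012}=(-1)^{\bar p_0\bar p_1}C_{102}$ on the second fraction.
For the other two summands we apply \eqref{eq:path2}.
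With $\bar p_i\bar p_j\equiv1+p_i+p_j+p_ip_j \pmod 2$, this gives
\begin{align*}
C_{012}(\varphi)
&=(-1)^{p_1}I_{\la+\mu}\big(I_\la(v_0,v_1)-(-1)^{p_0p_1}I_\mu(v_1,v_0),\,v_2\big)\,,\\
(-1)^{\bar p_1\bar p_2}C_{021}(\varphi)
&=(-1)^{p_1+p_0p_1}I_\mu\big(v_1,I_\la(v_0,v_2)\big)\,,\\
(-1)^{\bar p_0(\bar p_1+\bar p_2)}C_{120}(\varphi)
&=-(-1)^{p_1}I_\la\big(v_0,I_\mu(v_1,v_2)\big)\,.
\end{align*}
By (iii), $(-1)^{p_0p_1}I_\mu(v_1,v_0)=I_{-\mu-\dd}(v_0,v_1)$.
So the three lines add up to $-(-1)^{p_1}$ times \eqref{eq:J}.
\end{proof}

We now obtain \cite[Thm.\ 6.12]{BDSHK19}.

\begin{theorem}\label{thm:main}
Let $V$ be a vector superspace with an even endomorphism $\dd$,
and let $X\in W_1^\ch(\Pi V)$ be odd.
Then $X\Box X=0$ if and only if the integral of $\la$-bracket \eqref{eq:I}
satisfies the Jacobi identity {\rm(iv)}.
Hence \eqref{eq:I} is a bijection between the odd solutions of $X\Box X=0$ in $W_1^\ch(\Pi V)$
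and the non-unital vertex algebra structures on the $\F[\dd]$-module $V$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gen}, the operation $X\Box X\in W_2^\ch(\Pi V)$ is zero
if and only if it vanishes on $\varphi$.
By Lemma \ref{lem:key}, this happens if and only if $J=0$.
The bijection follows from Proposition \ref{prop:binary}.
\end{proof}

\begin{remark}\label{rem:omega}
The test function of \cite{BDSHK19} is $\omega=z_{10}^{-1}\varphi$.
By \eqref{eq:S2} and Lemma \ref{lem:key}, the value of $X\Box X$ on $\omega$ is,
up to a sign, an antiderivative of $J_{\la,\mu}$ with respect to $\dd_\la-\dd_\mu$.
This accounts for the weighted integrals in \cite[Lem.\ 6.9--6.11]{BDSHK19},
and for their absence here.
\end{remark}

\end{document}
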